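# Bialgebras and perverse sheaves on symmetric products of manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe by generators and relations the category of perverse sheaves on $\mathrm{Sym}^n(M)$, constructible for the diagonal stratification, for every smooth manifold $M$ of dimension at least 2 and arbitrary coefficients. The relations are the axioms of a graded bialgebra, together with one more: a full rotation acts as the square of the antipode. For complex manifolds of dimension at least 2, the category depends only on $\pi_1(M)$. We also classify factorizable perverse sheaves, extending the theorem of Kapranov and Schechtman for $M=\mathbb C$.

## Introduction

**A. Goal of the paper.** Kapranov and Schechtman [KS1] identified factorizable perverse sheaves on $\mathrm{Sym}(\mathbb C)=\bigsqcup_n\mathrm{Sym}^n(\mathbb C)$ with connected graded bialgebras. Our goal is to replace $\mathbb C$ by an arbitrary manifold $M$, with or without the factorization structure.

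Write $\dim_{\mathbb R}M=d=p+q$ with $p,q\ge1$. We use the perversity that places a local system on a stratum of $l$ distinct points in degree $-pl$. The middle perversity on a complex manifold is the case $p=q=\dim_{\mathbb C}M$. The relevant bialgebras are commutative if $p\ge2$ and cocommutative if $q\geq2$.

**B. Description of results.**

1. Perverse sheaves on $\mathrm{Sym}^n(M)$, with values in any abelian category, are the representations of an explicit category $\mathcal W_n(M)$ of webs (Theorem 3.1).
2. Factorizable perverse sheaves are bialgebras with an action of the fundamental group of the frame bundle, in which the fibre acts by the square of the antipode (Theorem 3.2).
3. For $d\ge3$ and $M$ connected, the category of perverse sheaves depends only on $n$, $\pi_1(M)$, $\min(p,2)$ and $\min(q,2)$ (Theorem 3.3).

**C. Summary of the paper.** Ch. 1 treats sheaves and Ch. 2 treats bialgebras. The theorems are stated in Ch. 3 and proved in Ch. 4. Ch. 5 gives examples and removes the orientability assumption made until then.

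**D. Relation to previous work.** For $M=\mathbb C$, result (1) is the theorem of [KS2]. It was extended in [KS3] to $0$-cycles on $\mathbb C$ with coefficients in a monoid. Braden and Mautner [BM] used Hilbert schemes to describe perverse sheaves on $\mathrm{Sym}^n(\mathbb C^2)$ over a field, as modules over their Hilbert–Schur algebra. Our theorem covers $\mathbb C$ and $\mathbb C^2$ together, and extends the description of [BM] to all simply connected complex manifolds of dimension at least 2. The passage to Riemann surfaces is proposed as a future direction in [KS1].

The idea of relating bialgebras to factorizable sheaves by Koszul duality is due to Lurie and Gaitsgory; see the introductions of [KS1, KS2]. The iterated Koszul duality of §4.1 is essentially known [L, Mat, Bu]. We apply it to a *universal* algebra, and this is what gives a description of non-factorizable sheaves. The argument of §4.2 is in the spirit of weight structures [Bo], and $\mathcal W(M)$ is modelled on skein categories [Co].

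## 1. Perverse sheaves on symmetric products

Let $\mathcal V$ be an abelian category and $D^b(\mathcal V)$ its bounded derived $\infty$-category. Let $M$ be an oriented smooth $d$-manifold without boundary and with finitely many components. For an ordered partition $\alpha=(\alpha_1,\dots,\alpha_l)$ put $l(\alpha)=l$ and $|\alpha|=\sum\alpha_i$. For a graded object $A$ put $A_\alpha=A_{\alpha_1}\otimes\dots\otimes A_{\alpha_l}$.

### 1.1. Weighted discs

A *multidisc* is a finite disjoint union of copies of $\mathbb R^d$. Let $\mathrm{Disk}(M)$ be the poset of open multidiscs in $M$. Let $\mathrm{WD}(M)$ be the poset of pairs $(U,w)$ with $U\in\mathrm{Disk}(M)$ and $w:\pi_0U\to\mathbb Z_{>0}$. Here $(U,w)\le(U',w')$ if $U\subset U'$ and $w'$ is obtained from $w$ by summation. Call such an inequality an *isotopy* if it is bijective on $\pi_0$. The sets $O(U,w)=\prod_i\mathrm{Sym}^{w_i}(U_i)$ form a basis of the topology of $\mathrm{Sym}(M)$.

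**Definition 1.1.1.** $\mathrm{Cons}(M)$ is the $\infty$-category of functors $F:\mathrm{WD}(M)^{op}\to D^b(\mathcal V)$ that invert isotopies. The subcategory ${}^pD^{\le0}$ consists of those $F$ for which every $F(U,w)$ lies in degrees $\le-p\,|\pi_0U|$. An object $F\in{}^pD^{\le0}$ is *perverse* if $\mathrm{Hom}(G[1],F)=0$ for all $G\in{}^pD^{\le0}$.

These categories are products over the total weight $n$. We write $\mathrm{Perv}(\mathrm{Sym}^nM;\mathcal V)$ for the perverse objects of weight $n$.

**Proposition 1.1.2.** *Let $\mathcal V$ be the category of modules over a ring. Then $F\mapsto R\Gamma(O(-),F)$ identifies the bounded constructible derived category of $\mathrm{Sym}^n(M)$ with the weight $n$ part of $\mathrm{Cons}(M)$. Perverse objects correspond to perverse sheaves in the sense of [BBD].*

*Proof:* Say that $(U,w)$ is *adapted* to $\mathbf x\in O(U,w)$ if each component of $U$ contains exactly one point of the support of $\mathbf x$. Adapted pairs are coinitial among the basic neighbourhoods of $\mathbf x$, and the inequalities between them are isotopies.

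If $(U,w)$ is adapted to $\mathbf x$, dilations of the components contract $O(U,w)$ to $\mathbf x$ and preserve the strata. So $R\Gamma(O(U,w),F)\simeq F_{\mathbf x}$ for constructible $F$. In particular, isotopies are inverted.

Let $L$ be the left adjoint of $R\Gamma(O(-),-)$, and let $G\in \mathrm{Cons}(M)$. The stalk $(LG)_{\mathbf x}$ is the colimit of $G$ over the basic neighbourhoods of $\mathbf x$. It therefore equals $G(U,w)$ for any adapted pair. Such a pair is also adapted to the nearby points of the same stratum, so $LG$ is constructible. The two stalk computations show that the unit and counit are isomorphisms. They also show that ${}^pD^{\le0}$ is the usual subcategory, and this subcategory determines the t-structure. ∎

**Lemma 1.1.3.** $\mathrm{Cons}(M)=\varprojlim_{U\in\mathrm{Disk}(M)}\mathrm{Cons}(U)$.

*Proof:* Given a chain in $\mathrm{WD}(M)$, there is a smallest $U$ such that the chain lies in $\mathrm{WD}(U)$. So the nerve of $\mathrm{WD}(M)$ is, in each simplicial degree, the homotopy colimit of the nerves of the $\mathrm{WD}(U)$. Hence $\mathrm{WD}(M)=\varinjlim\mathrm{WD}(U)$ as $\infty$-categories. Every isotopy lies in some $\mathrm{WD}(U)$. ∎

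### 1.2. The universal graded $E_d$-algebra

Let $\mathcal D$ be the symmetric monoidal $\infty$-category of oriented multidiscs and orientation-preserving embeddings. For $U\in\mathcal D$ let $\mathfrak E^+(U)\to\mathcal D_{/U}$ be the left fibration of weight functions $\pi_0\to\mathbb Z_{\ge0}$. Let $\mathfrak E(U)\subset\mathfrak E^+(U)$ be the full subcategory where all weights are positive. Both are symmetric monoidal functors of $U$, so their values on $\mathbb R^d$ are $E_d$-monoidal.

Let $\mathrm{Mon}$ be the $\infty$-category of stable presentably $E_d$-monoidal $\infty$-categories and colimit-preserving monoidal functors. Graded objects are $\mathbb Z_{\geq0}$-graded. A graded algebra $A$ is *connected* if the unit $\mathbf 1\to A_0$ is invertible.

**Lemma 1.2.1.** *(a) The functor $\mathrm{WD}(U)\to\mathfrak E(U)$ is the localization at the isotopies.*

*(b) For $\mathcal C\in\mathrm{Mon}$, $E_d$-monoidal functors $\mathfrak E(\mathbb R^d)\to\mathcal C$ are the same as connected graded $E_d$-algebras in $\mathcal C$.*

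*Proof:* Discarding the components of weight $0$ is right adjoint to $\mathfrak E\subset\mathfrak E^+$. So $\mathfrak E$ is the localization of $\mathfrak E^+$ at the arrows that add components of weight $0$. The same holds for $\mathrm{WD}(U)$ and its version $\mathrm{WD}^+(U)$ with nonnegative weights.

(a) The functor $\mathrm{Disk}(U)\to\mathcal D_{/U}$ is the localization at the inclusions that are bijective on $\pi_0$ ([AF, Prop. 2.19], [AFT, Prop. 2.22]). Localizations are stable under pullback along left fibrations [Hi, §2.1]. So $\mathrm{WD}^+(U)\to\mathfrak E^+(U)$ is the localization at the isotopies. Now invert the arrows adding components of weight $0$ on both sides.

(b) By construction, $\mathfrak E^+(\mathbb R^d)$ is the $E_d$-monoidal envelope of the operad $E_d\times\mathbb Z_{\ge0}$. So monoidal functors out of it are graded $E_d$-algebras [L, §§2.2.4, 2.2.6]. The arrows to be inverted are tensor products of identities and copies of the arrow $\emptyset\to(\mathbb R^d,0)$, which goes to $\mathbf 1\to A_0$. ∎

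Put $\mathcal U(U)=\mathrm{Fun}(\mathfrak E(U)^{op},\mathrm{Sp})$. With left Kan extension along embeddings, this is a symmetric monoidal functor of $U\in\mathcal D$. Since $D^b(\mathcal V)$ is idempotent complete, part (a) gives
$$\mathrm{Cons}(U)=\mathrm{Fun}^{ex}\big((\mathcal U(U)^\omega)^{op},D^b(\mathcal V)\big),\tag{1.2.2}$$
where $\omega$ denotes compact objects. We may thus evaluate $F\in\mathrm{Cons}(U)$ on compact objects, contravariantly.

Write $\mathcal U=\mathcal U(\mathbb R^d)$, and let $e_n\in\mathcal U$ be represented by $(\mathbb R^d,n)$. By part (b), $e=(e_n)$ is the universal connected graded $E_d$-algebra: for $\mathcal C\in\mathrm{Mon}$, the map $G\mapsto G(e)$ identifies $\mathrm{Map}_{\mathrm{Mon}}(\mathcal U,\mathcal C)$ with the space of such algebras in $\mathcal C$.

## 2. Bialgebras and webs

### 2.1. The universal bialgebra

An ordinary $E_d$-monoidal category is braided if $d=2$ and symmetric if $d\geq 3$. We denote the braiding by $R$.

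A *$(p,q)$-bialgebra* in an additive $E_d$-monoidal category is a graded bialgebra $A$ with $A_0=\mathbf 1$, which is commutative if $p\ge2$ and cocommutative if $q\ge2$. Write $\mu_\alpha:A_\alpha\to A_{|\alpha|}$ and $\Delta_\alpha:A_{|\alpha|}\to A_\alpha$ for the iterated operations. The antipode is
$$S_n=\sum_{|\alpha|=n}(-1)^{l(\alpha)}\mu_\alpha\Delta_\alpha .$$
By [Maj], it satisfies
$$S\mu=\mu R(S\otimes S),\qquad \Delta S=(S\otimes S)R\Delta .\tag{2.1.1}$$
If $d\ge3$, then $A$ is commutative or cocommutative, so $S^2=1$.

Let $\mathfrak B$ be the additive $E_d$-monoidal category freely generated by a $(p,q)$-bialgebra $a$. By the bialgebra axiom and naturality of $R$, every morphism between monomials $a_\alpha$ is a linear combination of morphisms of the form
$$(\text{multiplications})\circ(\text{braid})\circ(\text{comultiplications}).$$
In particular $\mathrm{End}(a_n)=\mathbb Z\cdot1+J_n$, where $J_n$ is the ideal spanned by the $\mu_\beta\circ\sigma\circ\Delta_\alpha$ with $\sigma$ a braid and $l(\alpha)=l(\beta)\ge2$.

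**Lemma 2.1.2.** *Let $x\in J_n$ satisfy $x\mu_{ij}=0$ and $\Delta_{ij}x=0$ for all $i,j>0$ with $i+j=n$. Then $x=0$.*

*Proof:* Choose an expression for $x$ in terms of the spanning set, and suppose the expression is nonzero. Let $l\ge2$ be the least length that occurs. We evaluate $x$ on products of $l$ primitive elements. These are killed by $x$, and also by every $\Delta_\alpha$ with $l(\alpha)>l$.

*Case $p=q=1$.* Take the tensor bialgebra on primitive objects $v_1,v_2,\dots$ of degrees $1,2,\dots$, in the free additive braided category on the $v_i$. Let $W$ be the sum of the $v_\gamma$ with $|\gamma|=n$ and $l(\gamma)=l$. The ring $\mathrm{End}(W)$ has a basis of coloured braids and is graded by the exponent sum.

The terms of length $l$ in $x$ define a nonzero element $\xi\in\mathrm{End}(W)$. The $\Delta_\alpha$ of length $l$ together define the quantum symmetrizer $\Sigma\in \mathrm{End}(W)$, the sum of the positive lifts of all permutations. Thus $0=x|_W=\xi\Sigma$. But $\Sigma$ equals $1$ plus terms of positive degree, so the lowest homogeneous component of $\xi$ survives. This is a contradiction.

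*Case $p=1$, $q\ge2$.* By cocommutativity we may write $x=\sum c_\alpha\mu_\alpha\Delta_\alpha$. Choose $\alpha$ of length $l$ with $c_\alpha\neq0$. Take the free ring on primitive generators $y_1,\dots,y_l$ of degrees $\alpha_1,\dots,\alpha_l$. The coefficient of $y_1\cdots y_l$ in $x(y_1\cdots y_l)$ is $c_\alpha$, a contradiction.

*Case $p,q\ge2$.* Sum over unordered partitions and use the polynomial ring instead. The coefficient is then a positive multiple of $c_\alpha$.

*Case $p\ge2$, $q=1$.* This is the second case, applied to the opposite category. ∎

### 2.2. The category of webs

Let $\mathbb D\subset\mathbb R^d$ be the closed unit ball. We identify its interior radially with $\mathbb R^d$. A *chart* is an orientation-preserving smooth embedding $\varphi:\mathbb D\to M$. A *configuration* $z$ is a finite set of charts with disjoint images and positive integer weights. The space $\mathrm{Conf}(M)$ of configurations is homotopy equivalent to the space of finite sets of weighted points with oriented frames.

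For a chart $\varphi\in z$ of weight $|\alpha|$, define $z[\varphi;\alpha]$ by replacing $\varphi$ with $l(\alpha)$ fixed little balls inside it. The balls are centred from left to right on the first axis and have weights $\alpha_1,\alpha_2,\dots$. We suppress the canonical paths that slide and rescale balls along this axis.

**Definition 2.2.1.** $\mathcal W(M)$ is the $\mathbb Z$-linear category whose objects are the configurations. It is generated by the fundamental groupoid of $\mathrm{Conf}(M)$ and by arrows
$$\mu^\varphi_{ij}:z[\varphi;(i,j)]\to z,\qquad\Delta^\varphi_{ij}:z\to z[\varphi;(i,j)].$$
The relations are:

- **(W1)** $\mu^\varphi$ and $\Delta^\varphi$ commute with transport along paths of pairs $(z,\varphi)$.
- **(W2)** Operations in different charts commute.
- **(W3)** Inside each chart, $\mu$ and $\Delta$ satisfy the axioms of a $(p,q)$-bialgebra. Here $R$ is the counterclockwise exchange of two adjacent little balls in the $(x_1,x_2)$-plane, keeping their frames parallel.
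- **(W4)** The counterclockwise rotation by $2\pi$, in the $(x_1,x_2)$-plane, of a chart of weight $m$ equals $S_m^2$ formed in that chart.

Let $\mathcal W_n(M)$ be the block of total weight $n$. From now on, $\mathrm{Fun}$ applied to linear or additive categories means additive functors. We adjoin finite direct sums to $\mathcal W$ when needed.

By (W1) and (W2), $\mathcal W(\mathbb R^d)$ is $E_d$-monoidal. By (W3), it contains a $(p,q)$-bialgebra. So for a multidisc $U$ with $r$ parametrized components we obtain a functor $\mathfrak B^{\otimes r}\to\mathcal W(U)$.

**Lemma 2.2.2.** *This functor is full and essentially surjective.*

*Proof:* Every configuration is joined by a path to a standard one, whose balls lie along the first axes. Paths between standard configurations are products of braids and full rotations. The rotations lie in the image by (W4). By (W1), each $\mu^\varphi$ or $\Delta^\varphi$ is conjugate by paths to one at a standard configuration, and that one lies in the image. ∎

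**Lemma 2.2.3.** $\mathrm{Fun}(\mathcal W(M),\mathcal V)=\varprojlim_{U\in\mathrm{Disk}(M)}\mathrm{Fun}(\mathcal W(U),\mathcal V)$.

*Proof:* Let $\mathrm{Conf}'(M)$ be the space of triples $(z,\varphi,(i,j))$. A functor on $\mathcal W(M)$ consists of a local system on $\mathrm{Conf}(M)$ and two morphisms between its pullbacks to $\mathrm{Conf}'(M)$, subject to (W2)–(W4).

The subsets $\mathrm{Conf}(U)\subset \mathrm{Conf}(M)$ are open. For each $z$, the multidiscs containing $z$ form a cofiltered poset, hence a contractible one. By the Seifert–van Kampen theorem [L, Thm. A.3.1], $\mathrm{Conf}(M)$ is the homotopy colimit of the $\mathrm{Conf}(U)$. The same holds for $\mathrm{Conf}'$. So local systems and their morphisms glue. Finally, each instance of (W2)–(W4) takes place inside a single multidisc. ∎

## 3. The localization theorem: statement of results

**Theorem 3.1.** *For every $M$, $n$ and $\mathcal V$ there is an equivalence*
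$$\Phi:\mathrm{Perv}(\mathrm{Sym}^nM;\mathcal V)\xrightarrow{\ \sim\ }\mathrm{Fun}(\mathcal W_n(M),\mathcal V),$$
*compatible with restriction to open subsets of $M$. If all weights of $z$ equal $1$, then $\Phi(F)(z)[pn]$ is the stalk of $F$ at the centres of the charts. For $M=\mathbb R^d$ one has $\mathcal W(M)\simeq\mathfrak B$.*

Suppose now that $\mathcal V$ is symmetric monoidal, with $\otimes$ exact in each variable. A *factorizable perverse sheaf* is a perverse sheaf $F$ on $\mathrm{Sym}(M)$ together with isomorphisms
$$\kappa:\ F|_{\mathrm{Sym}\,U_1}\boxtimes\dots\boxtimes F|_{\mathrm{Sym}\,U_r}\xrightarrow{\ \sim\ }F|_{\mathrm{Sym}(U_1\sqcup\dots\sqcup U_r)}$$
for all unordered families of $r\ge0$ disjoint open discs. We require $\kappa$ to be the identity for $r=1$ and to be compatible with nesting of families.

Let $\mathrm{Fr}(M)$ be the oriented frame bundle, and let $t\in\pi_1\mathrm{Fr}(M)$ be the class of the full rotation.

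**Theorem 3.2.** *Let $M$ be connected. The category of factorizable perverse sheaves on $\mathrm{Sym}(M)$ is equivalent to the category of $(p,q)$-bialgebras $A$ in $\mathcal V$ equipped with a homomorphism $\pi_1\mathrm{Fr}(M)\to\mathrm{Aut}(A)$ that sends $t$ to $S^2$.*

For $d\geq3$ and a group $\pi$, let $\mathfrak B[\pi]$ be the additive symmetric monoidal category freely generated by a $(p,q)$-bialgebra with an action of $\pi$.

**Theorem 3.3.** *If $M$ is connected and $d\ge3$, then*
$$\mathrm{Perv}(\mathrm{Sym}^nM;\mathcal V)\simeq\mathrm{Fun}\big(\mathfrak B[\pi_1M]_n,\mathcal V\big).$$

## 4. Proof of the localization theorem

### 4.1. Koszul duality in $p$ directions

We use the following known facts.

**(K1)** Let $\mathcal K$ be a monoidal $\infty$-category whose unit is a zero object and which has geometric realizations and totalizations. Then there is an adjunction $\mathrm{Bar}:\mathrm{Alg}(\mathcal K)\rightleftarrows\mathrm{coAlg}(\mathcal K):\mathrm{Cobar}$. Bar is natural for monoidal functors preserving realizations, and Cobar for those preserving totalizations ([L, §§5.2.2–5.2.3], [BlB, §4.1]).

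**(K2)** In a stable presentably monoidal $\infty$-category, this adjunction is an equivalence between connected graded algebras and connected graded coalgebras [Bu, Appendix A].

For connected graded objects and $n>0$, the normalized bar and cobar complexes give finite filtrations:
$$\begin{aligned}&\mathrm{Bar}(A)_n\ \text{ has quotients }A_\alpha[l(\alpha)],\ \text{ and first step }A_n[1];\\&\mathrm{Cobar}(C)_n\ \text{ has quotients }C_\alpha[-l(\alpha)].\end{aligned}\tag{4.1.1}$$
Here $\alpha$ runs over the ordered partitions of $n$.

Let $\mathcal C$ be an additive $E_d$-monoidal $\infty$-category. Let $\mathcal K_j(\mathcal C)$ be the $E_{d-j}$-monoidal $\infty$-category of connected graded $E_j$-algebras in $\mathcal C$, formed in the last $j$ directions. Let $\mathrm{Bi}(\mathcal C)$ be the space of $E_p$-coalgebras in $\mathcal K_q(\mathcal C)$. These definitions involve only finite direct sums in $\mathcal C$.

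**Proposition 4.1.2.** *For $\mathcal C\in\mathrm{Mon}$, the $p$-fold bar construction is an equivalence from the space of connected graded $E_d$-algebras to $\mathrm{Bi}(\mathcal C)$, natural in $\mathcal C$.*

*Proof:* Let $j<d$. The unit of $\mathcal K_j$ is a zero object, and $\mathcal K_{j+1}=\mathrm{Alg}(\mathcal K_j)$ by Dunn additivity [L, Thm. 5.1.2.2]. The forgetful functor $\mathcal K_j\to\mathcal K_0$ is monoidal and conservative, and it creates realizations and totalizations. By (K1) it intertwines the two bar–cobar adjunctions. So (K2) shows that $\mathrm{Bar}:\mathcal K_{j+1}\to\mathrm{coAlg}(\mathcal K_j)$ is an equivalence.

The tensor product $\mathcal K_j\times\mathcal K_j\to\mathcal K_j$ preserves realizations. By naturality, the equivalence is therefore $E_{d-j-1}$-monoidal. Passing to coalgebras gives
$$\mathrm{coAlg}_{E_{d-j-1}}(\mathcal K_{j+1})\simeq\mathrm{coAlg}_{E_{d-j}}(\mathcal K_j).$$
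Compose these equivalences for $j=d-1,\dots,q$. Each step is natural in $\mathcal C$ by (K1). ∎

Put $b^{(k)}=\mathrm{Bar}^k(e)$ for $0\le k\le p$, and $b=b^{(p)}$. By §1.2 and Proposition 4.1.2,
$$\mathrm{Map}_{\mathrm{Mon}}(\mathcal U,\mathcal C)\xrightarrow{\ \sim\ }\mathrm{Bi}(\mathcal C),\qquad G\mapsto G(b).\tag{4.1.3}$$

For $n>0$ put $x^{(k)}_n=b^{(k)}_n[p-k]$. Let $\mathcal T_k\subset\mathcal U$ be the smallest full subcategory that contains $0$ and all monomials $x^{(k)}_\alpha$ and is closed under extensions and the shift $[-1]$.

**Lemma 4.1.4.** $\mathcal T_0=\mathcal T_1=\dots=\mathcal T_p$.

*Proof:* Each $\mathcal T_k$ is closed under $\otimes$. Let $k<p$. By (4.1.1), $x_n^{(k+1)}$ is an iterated extension of the objects
$$x^{(k)}_\alpha\big[-(p-k-1)(l(\alpha)-1)\big].$$
Since $b^{(k)}\simeq\mathrm{Cobar}\,b^{(k+1)}$, the object $x^{(k)}_n$ is an iterated extension of the objects
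$$x^{(k+1)}_\alpha\big[-(p-k)(l(\alpha)-1)\big].$$
All these shifts are nonpositive, which gives both inclusions. ∎

In particular the $b_\alpha$ are compact.

### 4.2. The additive category generated by $b$

For a small additive $\infty$-category $\mathcal A$, let $\widehat{\mathcal A}$ be the $\infty$-category of additive functors $\mathcal A^{op}\to\mathrm{Sp}$. We use the following standard properties ([L, §4.8.1], [SAG, §C.1.5]).

- $\mathcal A$ embeds fully faithfully in $\widehat{\mathcal A}$, as compact generators with connective mapping spectra.
- $\widehat{\mathcal A}$ is universal among stable presentable categories receiving an additive functor from $\mathcal A$.
- If $\mathcal A$ is $E_d$-monoidal, so is $\widehat{\mathcal A}$, with the corresponding universal property in $\mathrm{Mon}$.

Now let $\mathcal A\subset\mathcal U$ be the full subcategory of finite direct sums of the $b_\alpha$.

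**Proposition 4.2.1.** *The functor $i:\widehat{\mathcal A}\to\mathcal U$ is an equivalence. The opposite of the homotopy category $h\mathcal A$ is equivalent to $\mathfrak B$ as an $E_d$-monoidal category, with $b_n$ corresponding to $a_n$.*

*Proof:* We have $b\in\mathrm{Bi}(\mathcal A)\subset\mathrm{Bi}(\widehat{\mathcal A})$. By (4.1.3) there is a functor $G:\mathcal U\to\widehat{\mathcal A}$ with $G(b)\simeq b$. By (4.1.3) again, $iG\simeq\mathrm{Id}$.

So the mapping spectrum from $b_\alpha$ to $b_\beta$ in $\mathcal U$ is a retract of the one in $\widehat{\mathcal A}$. It is therefore connective. The functor $i$ is an equivalence on the mapping *spaces* between these objects, hence on their mapping spectra. As the $b_\alpha$ are compact, $i$ is fully faithful. It is essentially surjective because $iG\simeq\mathrm{Id}$.

Let $\mathcal X$ be an ordinary additive $E_d$-monoidal category. Apply (4.1.3) to $\mathcal C=\widehat{\mathcal X^{op}}$, and keep only the functors that send all $b_n$ into $\mathcal X^{op}$. We find that additive monoidal functors $(h\mathcal A)^{op}\to\mathcal X$ correspond to $E_p$-algebras in connected graded $E_q$-coalgebras in $\mathcal X$.

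These are exactly the $(p,q)$-bialgebras. Indeed, in an ordinary category an $E_k$-(co)algebra is (co)associative for $k=1$ and (co)commutative for $k\ge2$. The multiplication is written along the first axis, and the comultiplication along the last. We move the comultiplication to the first axis by a quarter-turn. The interchange isomorphism of the two tensor products then becomes $1\otimes R^{\pm1}\otimes1$, with the sign depending on the direction of the turn. We fix the direction that gives $R$.

Thus $(h\mathcal A)^{op}$ has the universal property of $\mathfrak B$. ∎

### 4.3. Perversity

Let $U$ be a multidisc with $r$ components. A configuration $z$ in $U$ gives an embedding $\bigsqcup\mathbb R^d\to U$. Let $b_z\in\mathcal U(U)$ be the direct image of the external product of the $b_m$, where $m$ runs over the weights of $z$. Let $\mathcal A(U)$ consist of the finite sums of the $b_z$.

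Each $b_z$ is isomorphic to an external product of monomials $b_\alpha$, one for each component of $U$. Mapping spectra between such products are smash products of mapping spectra in $\mathcal U$. So Proposition 4.2.1 gives
$$\mathcal U(U)=\widehat{\mathcal A(U)},\qquad (h\mathcal A(U))^{op}\simeq\mathfrak B^{\otimes r}.$$

**Proposition 4.3.1.** *The subcategory ${}^pD^{\le0}\subset\mathrm{Cons}(U)$ is the nonpositive part of a t-structure with heart $\mathrm{Fun}((h\mathcal A(U))^{op},\mathcal V)$. Restriction to a smaller multidisc is t-exact.*

*Proof:* By (1.2.2), we have $\mathrm{Cons}(U)=\mathrm{Fun}(\mathcal A(U)^{op},D^b(\mathcal V))$. Truncation functors are additive, so this category has a pointwise t-structure, with the stated heart. Restriction is t-exact because inclusions of multidiscs send $b_z$ to $b_z$.

It remains to identify the nonpositive part. Since $F$ is contravariant, the class of objects $X$ with $F(X)\in D^{\le0}$ is closed under extensions and $[-1]$. For $r=1$, Lemma 4.1.4 shows that this class contains all $b_\alpha$ if and only if it contains all $e_\alpha[p\,l(\alpha)]$. The latter condition says that $F(e_\alpha)$ lies in degrees $\le-p\,l(\alpha)$, that is, $F\in{}^pD^{\le0}$. For general $r$, apply Lemma 4.1.4 in each factor. ∎

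### 4.4. Rotation is the square of the antipode

The loop of rotations of $\mathbb R^d$ defines an automorphism $\theta$ of the identity functor of $\mathcal U$, and hence of $\mathfrak B=(h\mathcal A)^{op}$. Rotating a disc that contains two smaller discs amounts to a full twist of the pair and a rotation of each. So
$$\theta_{X\otimes Y}=R^2(\theta_X\otimes\theta_Y).\tag{4.4.1}$$
Let $\theta_n$ be the value of $\theta$ on $a_n$.

**Proposition 4.4.2.** $\theta_n=S_n^2$.

*Proof:* Write $\theta_n\equiv c\pmod{J_n}$ with $c\in\mathbb Z$. We first show that $c=1$.

Consider the bialgebra $\mathbb Z[y]$, with $y$ primitive of degree $n$. By Proposition 4.3.1 it defines a perverse sheaf $F$ of abelian groups with $F(b_n)=\mathbb Z$, and with $F(b_\alpha)=0$ whenever $|\alpha|=n$ and $l(\alpha)\ge2$. The automorphism $\theta$ acts on $F(b_n)$ by $c$.

The first steps of the filtrations (4.1.1) give a morphism $e_n[p]\to b_n$. Its cone is an iterated extension of shifts of monomials $b^{(k)}_\alpha$ with $|\alpha|=n$ and $l(\alpha)\ge2$. Apply Lemma 4.1.4 to each tensor factor of these monomials. The cone is then built from shifts of monomials $b_\beta$ with $|\beta|=n$ and $l(\beta)\geq 2$, so $F$ kills it. Hence $F(b_n)\simeq F(e_n[p])$, compatibly with $\theta$.

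The object $(\mathbb R^d,n)$ is final in the weight $n$ part of $\mathfrak E(\mathbb R^d)$. So $\theta$ is the identity on $e_n$, and $c=1$.

Since $S_n\equiv-1\pmod{J_n}$, the element $x=\theta_n-S_n^2$ lies in $J_n$. Assume by induction that the proposition holds in degrees less than $n$. Naturality of $\theta$, (4.4.1) and (2.1.1) give
$$\theta_n\mu_{ij}=\mu_{ij}R^2(S_i^2\otimes S_j^2)=S_n^2\mu_{ij}.$$
In the same way $\Delta_{ij}\theta_n=\Delta_{ij}S_n^2$. Lemma 2.1.2 now gives $x=0$. ∎

### 4.5. Proof of Theorem 3.1

For a multidisc $U$, define
$$\Psi_U:\mathcal W(U)\to(h\mathcal A(U))^{op},\qquad z\mapsto b_z.$$
Paths act through the functoriality of $\mathcal U$ on $\mathcal D$. The arrows $\mu^\varphi$ and $\Delta^\varphi$ act by the direct images of the operations of $b$. Relations (W1) and (W2) hold because $\mathcal U$ is a symmetric monoidal functor. Relation (W3) holds by Proposition 4.2.1, and (W4) by Proposition 4.4.2. The functors $\Psi_U$ are compatible with inclusions of multidiscs.

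Consider the composite
$$\mathfrak B^{\otimes r}\longrightarrow\mathcal W(U)\xrightarrow{\ \Psi_U\ }(h\mathcal A(U))^{op}.$$
It is the equivalence of §4.3, so the first functor is faithful. By Lemma 2.2.2 the first functor is then an equivalence, and hence so is $\Psi_U$. Together with Proposition 4.3.1, this proves the theorem for multidiscs, with $\Phi(F)(z)=F(b_z)$.

For general $M$, Lemma 1.1.3 presents $\mathrm{Cons}(M)$ as a limit along t-exact functors. So it has a t-structure with nonpositive part ${}^pD^{\le0}$, whose heart is the limit of the hearts. Using Lemma 2.2.3, we get
$$\mathrm{Perv}(\mathrm{Sym}\,M;\mathcal V)=\varprojlim_U\mathrm{Fun}(\mathcal W(U),\mathcal V)=\mathrm{Fun}(\mathcal W(M),\mathcal V).$$
The formula for the generic stalk follows from $b_1=e_1[p]$. ∎

### 4.6. Proof of Theorem 3.2

We have $(\boxtimes F_i)(\boxtimes X_i)=\bigotimes F_i(X_i)$, since both sides are exact in each $X_i$ and agree on representable objects. Hence $\boxtimes$ preserves perversity and commutes with $\Phi$.

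Let $F$ be factorizable, and put $N=\Phi(F)$. Let $A_m(\varphi)$ be the value of $N$ on the single chart $\varphi$ with weight $m$. For a configuration $z$, choose disjoint discs around its charts. The factorization structure gives an isomorphism
$$\kappa_z:\bigotimes_{\varphi\in z}A_{w(\varphi)}(\varphi)\xrightarrow{\ \sim\ }N(z).$$
Any two choices of discs contain a third, so $\kappa_z$ does not depend on the choice. Consequently it commutes with paths and with the operations in each chart. By compatibility with nesting, the $\kappa_z$ determine the whole factorization structure.

The space of charts is homotopy equivalent to $\mathrm{Fr}(M)$. Relations (W1) and (W3) say that $A$ is a local system of $(p,q)$-bialgebras on this space. Relation (W4) says that the monodromy of $t$ is $S^2$.

Conversely, given such a local system, put $N(z)=\bigotimes_{\varphi\in z}A_{w(\varphi)}(\varphi)$. This satisfies (W1)–(W4) and has a tautological factorization structure. The two constructions are mutually inverse, on objects and on morphisms. ∎

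**Remark 4.6.1.** For $M=\mathbb C$ one can let $\mathcal V$ be braided and use only round discs, with the position-dependent tensor product, as in [KS1]. The same argument identifies a factorization structure with a braided monoidal structure on the functor $\mathfrak B\to\mathcal V$. This recovers the equivalence of [KS1].

### 4.7. Proof of Theorem 3.3

Put $\pi=\pi_1M=\pi_1\mathrm{Fr}(M)/\langle t\rangle$. Since $S^2=1$, relation (W4) says that full rotations act trivially.

The diagonals in $M^l$ have codimension at least 3. So the fundamental groupoid of $\mathrm{Conf}(M)$, modulo rotations, has the following description. Its objects are ordered partitions. Its morphisms are weight-preserving permutations, with each strand labelled by an element of $\pi$. The same description holds for $\mathrm{Conf}'(M)$, with one strand distinguished.

Relation (W1) now says three things:

- the symmetry is natural with respect to $\mu$ and $\Delta$;
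- these operations commute with the action of $\pi$ on the other strands;
- $g\mu=\mu(g\otimes g)$ and $\Delta g=(g\otimes g)\Delta$ for all $g\in\pi$.

Together with (W2) and (W3), this is the presentation of $\mathfrak B[\pi]$ as a linear category. Now apply Theorem 3.1. ∎

## 5. Examples and complements

### 5.1. Complex dimension at least 2

**Corollary 5.1.1.** *Let $M$ be a connected, simply connected complex manifold of dimension at least 2, and let $k$ be any field.*

*(a) Perverse sheaves on $\mathrm{Sym}^n(M)$ with finite-dimensional stalks over $k$ are equivalent to finite-dimensional modules over the Hilbert–Schur algebra $HS_k(n,n)$.*

*(b) Factorizable perverse sheaves of $k$-vector spaces on $\mathrm{Sym}(M)$ are equivalent to connected graded Hopf algebras over $k$ that are commutative and cocommutative.*

*Proof:* By Lemma 4.1.4, the stalks of $F$ are finite-dimensional if and only if all $\Phi(F)(z)$ are. So Theorem 3.3 reduces (a) to the case $M=\mathbb C^2$, which is the main theorem of [BM]. Part (b) is a special case of Theorem 3.2. ∎

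For example, let $n=2$ and $M=\mathbb R^d$. A perverse sheaf is a diagram $\mu:N_{11}\rightleftarrows N_2:\Delta$ together with an automorphism $R$ of $N_{11}$ such that $\Delta\mu=1+R$. For $d=2$ there are no further conditions, and this is the classical description by nearby and vanishing cycles. For $d\ge3$ one adds $R^2=1$, together with $\mu R=\mu$ if $p\ge2$ and $R\Delta=\Delta$ if $q\geq2$.

### 5.2. Compact Riemann surfaces

For a compact Riemann surface of genus $g$, the group $\pi_1\mathrm{Fr}(M)$ is generated by $u_i,v_i$ ($1\le i\le g$) and the central element $t$, with the relation $\prod[u_i,v_i]=t^{2-2g}$. Theorem 3.2 gives the following.

**Corollary 5.2.1.** *Factorizable perverse sheaves on $\mathrm{Sym}(M)$ correspond to connected graded bialgebras equipped with automorphisms $u_1,v_1,\dots,u_g,v_g$ such that*
$$\prod_{i=1}^g[u_i,v_i]=S^{4-4g}.$$
*In particular, the factorizable sheaf of a bialgebra extends from $\mathbb C$ to $\mathbb P^1$ if and only if $S^4=1$.*

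This condition is a real restriction. Take the free algebra $\mathbb Q\langle x,y,z\rangle$, with $x,y$ primitive of degree 1 and $\Delta z=z\otimes1+x\otimes y+1\otimes z$. Then $S^4z=z-2(xy-yx)$.

### 5.3. Non-orientable manifolds

Let $\rho$ be the reflection of $\mathbb R^d$ in the last coordinate. For arbitrary $M$, allow all embeddings $\mathbb D\to M$ as charts. Add to $\mathcal W(M)$ arrows $\iota^\varphi$ that replace $\varphi$ by $\varphi\rho$. They are subject to (W1), (W2) and the relations
$$\iota^{\varphi\rho}\iota^\varphi=1,\qquad \iota\,\mu^\varphi=\mu^{\varphi\rho}(\iota\otimes\iota),\qquad\Delta^{\varphi\rho}\,\iota=(\iota\otimes\iota)R^{-1}\Delta^\varphi .\tag{5.3.1}$$

**Theorem 5.3.2.** *With this definition, Theorems 3.1 and 3.3 hold without the orientability assumption.*

*Proof:* The categories $\mathfrak E(U)$ and $\mathcal U(U)$ are functorial for all embeddings. The functor induced by $\rho$ is $E_d$-monoidal from $\mathcal U$ to $\mathcal U$ with its last direction reversed. It fixes $e$ canonically, because the objects $(\mathbb R^d,n)$ are final.

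The last direction is not used in forming $b=\mathrm{Bar}^pe$. By naturality we obtain an involutive identification $\iota$ of $b$ with its reflection. It commutes with the operation along the first axis and reverses the operation along the last axis. This gives the first two relations in (5.3.1).

The reflection also reverses the quarter-turn of §4.2. So the third relation holds with some half-turn $H\in\{R,R^{-1}\}$ in place of $R^{-1}$, and $H$ is independent of the weights. For $d\ge3$ the two half-turns agree. For $d=2$, compose with $\mu_{11}$ to get $H(1+R)=1+R^{-1}$. Since $\mathrm{End}(a_1\otimes a_1)$ maps to $\mathbb Z[R^{\pm1}]$ by evaluation on a tensor bialgebra, this forces $H=R^{-1}$.

Thus $\Psi_U$ is defined on the enlarged category. Lemma 2.2.2 remains true, because (5.3.1) eliminates the charts of one orientation in each component of $U$. Lemma 2.2.3 remains true, because $\iota$ is one more morphism of local systems, on the space of pairs $(z,\varphi)$. So §4.5 applies unchanged.

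Now let $d\ge3$. If $q\ge2$, then $\iota$ commutes with both $\mu$ and $\Delta$. If $q=1$, the bialgebra is commutative, and (2.1.1) shows that $\iota S$ is an involution commuting with both. In either case we may identify $\varphi$ with $\varphi\rho$. Frames modulo $\rho$ form a bundle over $M$ with connected fibre $SO(d)$, and §4.7 applies with this bundle in place of $\mathrm{Fr}(M)$. ∎
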